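# Differential Operators that Commute with Tracy–Widom Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sine, Airy and Bessel kernels of random matrix theory commute with differential operators. This paper determines which kernels $(A(x)B(y)-B(x)A(y))/(x-y)$, with $A/B$ transcendental, commute on a finite union of intervals with a differential operator of any order. Commutation forces $A$ and $B$ to satisfy a linear system with rational coefficients, and a weighted count of its singularities, added to the number of endpoints, is at most four. This bound is also sufficient, subject to an explicit local condition in the case of equality. Thus the kernels of Painlevé Lax pairs commute with Heun operators, whereas the kernels at higher edge singularities commute with no differential operator. The Painlevé II kernel of the critical bulk is shown to be the reproducing kernel for the Sonine space of the Airy transform, and to be a spectral projection of $-d^2/dx^2-(4x^2+s)^2$. Its range has an orthogonal basis consisting of the eigenfunctions of the quartic oscillator, continued to the imaginary axis.

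## 1 Introduction

The subject of this paper is the question of when an integral operator from random matrix theory commutes with a differential operator. Slepian and Pollak [22] showed that the sine kernel on an interval commutes with the prolate spheroidal operator, a fact that Slepian [21] later called a lucky accident. Tracy and Widom [23, 24] used similar operators to analyse the soft and hard edges. Blower [2] studied these kernels by means of Hankel operators, shift-invariant subspaces and Sonine spaces, and obtained a further instance of commutation from Mathieu's equation. Here we give a necessary and sufficient condition for the accident to occur.

Let $A$ and $B$ be analytic on an open interval $I$, and let

$$W(x,y)=\frac{A(x)B(y)-B(x)A(y)}{x-y}.\tag{1.1}$$

This is the case $f=[A,B]$, $g=\mathrm{col}\,[B,-A]$ of the integrable kernel [13]

$$W(x,y)=\frac{f(x)g(y)}{x-y},\qquad f(x)g(x)=0,\tag{1.2}$$

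where $f$ is a row and $g$ is a column of $n$ analytic functions. We call $W$ *nondegenerate* if neither the entries of $f$ nor those of $g$ satisfy a non-trivial linear relation with algebraic functions as coefficients on any subinterval. For (1.1) this says that $A/B$ is transcendental.

**Definition.** Let $J\subseteq I$ be a finite union of open intervals with disjoint closures, let $\Sigma$ be the set of endpoints of $J$ that lie in $I$, and let $b=|\Sigma|$. Let $\partial=d/dx$, and let $L=\sum_{j=0}^r a_j\partial^j$ have smooth coefficients on $I$. Then $L$ *commutes with $W$ on $J$* if

$$L_x\int_J W(x,y)h(y)\,dy=\int_J W(x,y)Lh(y)\,dy\qquad(x\in J,\ h\in C_c^\infty(I)).\tag{1.3}$$

When we say that $W$ commutes with a differential operator, we mean one that has positive order on $J$.

*Counting singularities.* In section 2 we show that a nondegenerate kernel (1.1) can commute with a differential operator only if

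$$f'=fM,\qquad g'=-Mg\tag{1.4}$$

for a rational matrix $M$ of trace zero. So $W$ belongs to the class introduced by Tracy and Widom in [25].

Let $\zeta$ be a pole of the form $M\,dx$ on the Riemann sphere, let $z$ be a local coordinate there, and let $m_\zeta$ be the order of the pole. We assign a weight $d_\zeta$ as follows.

- If $\zeta$ is a regular singularity with scalar monodromy, then $d_\zeta=0$.
- If $\zeta$ is any other regular singularity, then $d_\zeta=1$.
- If $\zeta$ is irregular, and the exponents in the formal solutions have leading terms $\pm cz^{-\rho}$, then $d_\zeta=\lceil\rho\rceil+1$. Here $2\rho$ is an integer, and $\zeta$ is *ramified* when $2\rho$ is odd.

We write $d=\sum d_\zeta$ and $m=\sum m_\zeta$. We call $\zeta$ *saturated* if every formal Laurent series that solves $dX=(XM-MX)\,dx$ at $\zeta$ is a power series. This holds whenever $\zeta$ is ramified or $m_\zeta=d_\zeta$.

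The main result is Theorem 4.3. For a nondegenerate kernel (1.1) such that $M$ has no pole in $I$, it asserts that $W$ commutes on $J$ with a differential operator if and only if

$$d+b\le 3,\qquad\text{or}\qquad d+b=4\ \text{ and every pole is saturated.}\tag{1.5}$$

There is an operator of order at most two if and only if $m+b\le4$. In that case one can take

$$L=\partial\,p\,\partial+\tfrac16p''+p\det M,\tag{1.6}$$

where $p$ is a polynomial of degree at most $4-m_\infty$ that vanishes on $\Sigma$ and to order $m_\zeta$ at each finite pole.

For irreducible systems, $d\le3$ is the case of the hypergeometric equation and its confluent forms, while $d=4$ is the case of the linear problems for the Painlevé equations; see [17]. Thus a single endpoint already confines the accident to hypergeometric kernels. The following table shows the count in some standard cases; additive constants are omitted from the operators.

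| Kernel | $d$ | Greatest $b$ | Commuting operator |
|---|---|---|---|
| Bulk (sine) | $2$ | $2$ | $\partial(x^2-s^2)\partial+\pi^2x^2$ |
| Hard edge (Bessel) | $1+2$ | $1$ | $\partial x(x-s)\partial+(x-s)(x-\alpha^2)/(4x)$ |
| Soft edge (Airy) | $3$ | $1$ | $\partial(x-s)\partial-x(x-s)$ |
| Mathieu [2], in the variable $\tan x$ | $2+2$ | $0$ | Mathieu's operator |
| Critical bulk (Painlevé II) | $4$ | $0$ | $\partial^2+(4x^2+s)^2$ |
| Critical edge of order $k\geq 1$ | $2k+3$ | – | none, of any order |

*Kernels of higher rank.* In section 3 we attach an index $\nu$ to the pair $(W,J)$ for any kernel (1.2) that satisfies (1.4). There is a commuting operator when $\nu<2$, and there is none when $\nu>2$. For systems with regular singularities, $\nu<2$ is the condition for a star-shaped graph to be a Dynkin diagram. We do not decide the case $\nu=2$ when $n>2$, and we do not classify degenerate kernels.

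*Sonine spaces and the critical bulk.* Burnol [3] suggested that Sonine spaces should play a part in random matrix theory. In section 5 we show that the Sonine space of the Airy transform has as its reproducing kernel the Painlevé II kernel $K_s$ of Bleher and Its [1] and Claeys and Kuijlaars [8]. This kernel describes the eigenvalues near an interior point at which the equilibrium density vanishes quadratically. We then prove that

$$K_s(x,y)=\sum_{k=0}^\infty\frac{\psi_k(ix)\,\overline{\psi_k(iy)}}{\int_{-\infty}^\infty|\psi_k(it)|^2\,dt}\qquad(x,y\in\mathbf R),\tag{1.7}$$

where the $\psi_k$ are the eigenfunctions of the quartic oscillator $-d^2/d\eta^2+(4\eta^2-s)^2$.

*Earlier work.* Duistermaat and Grünbaum [10] posed the bispectral problem in order to explain the commuting operators. Casper and Yakimov [6] proved that bispectrality gives commutation for large families of self-adjoint Darboux transformations of the exponential, Airy and Bessel functions. Their proof uses a count of dimensions, as does ours, and some of their kernels lie outside the class (1.1). In the converse direction, Morrison (see [27]) and Grabovsky and Hovsepyan [12] treated difference kernels and operators of second order. We know of no earlier necessary condition that covers general $A$ and $B$ and operators of every order.

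For four simple poles, the identity behind (1.6) is closely related to the Belavin–Polyakov–Zamolodchikov equations for the Schlesinger system [16]. The use of annihilating operators in Lemma 4.2 is adapted from Cannings and Holland [5] and Wilson [28]. The star-shaped graphs also govern the algebras in [11].

Section 5 is an Airy analogue of the relation between Sonine spaces and negative prolate eigenvalues found by Connes and Moscovici [9]. Ramis, Richard-Jung and Thomann subsequently related those eigenvalues to a problem on the imaginary axis. The double eigenvalues in Theorem 5.2 belong to the unstable oscillator studied by Buslaev and Grecchi [4].

## 2 Commutation and the differential equation

In this section we reduce (1.3) to local conditions at the points of the Riemann sphere. Let $L^t=\sum(-\partial)^ja_j$ be the formal transpose. By integration by parts, (1.3) holds if and only if

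$$L_xW(x,y)=L^t_yW(x,y)\qquad(x,y\in J)\tag{2.1}$$

and the boundary terms vanish at each point of $\Sigma$. For a matrix $M$ we write $L[M]=\sum a_j(\partial+M)^j$. The map $L\mapsto L[M]$ is multiplicative.

**Lemma 2.1.** *Let $S$ and $T$ be scalar differential operators with rational coefficients. Then $T_x(x-y)^{-1}=S^t_y(x-y)^{-1}$ if and only if $S=T$, the coefficients of $T$ are polynomials, and $T$ preserves $x^{-1}\mathbf C[[x^{-1}]]$.*

**Proof.** For generic $y$, the principal part of $T_x(x-y)^{-1}$ at $x=y$ is

$$\operatorname{Res}_{u=y}\,(x-u)^{-1}T_u(u-y)^{-1}=T^t_y(x-y)^{-1}.$$

The function $S^t_y(x-y)^{-1}$ equals its own principal part, and it determines $S$. So the identity holds if and only if $S=T$ and $T_x(x-y)^{-1}$ has no other pole in $x$ and vanishes at infinity.

The functions $(\zeta-y)^{-k-1}$ of $y$ are linearly independent. Hence there is no other finite pole precisely when the coefficients of $T$ are polynomials. The condition at infinity follows from the expansion $(x-y)^{-1}=\sum_j y^jx^{-j-1}$. $\square$

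Suppose that $f'=fM$ and $g'=-\tilde Mg$. Then the product rule gives

$$L_xW-L_y^tW=\sum_{i,j}f_i(x)g_j(y)\Bigl((L[M]_{ij})_x-(L[\tilde M]_{ij})^t_y\Bigr)\frac1{x-y}.\tag{2.2}$$

When $W$ is nondegenerate, the products $f_i(x)g_j(y)$ are linearly independent over $\mathbf C(x,y)$. So if $L$, $M$ and $\tilde M$ are rational, we can apply Lemma 2.1 to each entry.

**Proposition 2.2.** *Suppose that $W$ is nondegenerate and commutes on $J$ with an operator $L$ of positive order.*

*(i) If (1.4) holds with $M$ rational, then the coefficients of $L$ agree on $J$ with rational functions.*

*(ii) If $W$ has the form (1.1), then (1.4) holds with $M$ rational and of trace zero.*

**Proof.** Let $r\ge1$ be the order of $L$ on $J$, and put $L^{(k)}=\sum_{j\ge k}\binom jk a_j\partial^{j-k}$. By Leibniz's rule, (2.1) becomes

$$\sum_{k=0}^r(-1)^kk!\,(x-y)^{r-k}(L^{(k)}f)(x)\,g(y)=\sum_{k=0}^rk!\,(x-y)^{r-k}f(x)\,((L^t)^{(k)}g)(y).$$

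For each $y$, the right side is a linear combination of the functions $x^jf_i(x)$ with $j\le r$. The left side is a combination of the linearly independent functions $y^jg_i(y)$, with coefficients that depend on $x$. We can solve for these coefficients by taking finitely many values of $y$, so they too are combinations of the $x^jf_i(x)$. On expanding again in powers of $x-y$, and then exchanging the roles of $x$ and $y$, we obtain polynomial matrices $C_k$ and $\tilde C_k$ such that

$$L^{(k)}f=fC_k,\qquad (L^t)^{(k)}g=\tilde C_kg\qquad\text{on }J.\tag{2.3}$$

Next, suppose that $\phi f=fC$ on $J$, where $\phi$ is a continuous scalar function and $C$ is rational. Then $\det(C-\phi I)=0$ wherever $f\ne0$, so $\phi$ is algebraic on some subinterval. By nondegeneracy $C$ is scalar, and hence $\phi$ is rational. In particular, $a_r=L^{(r)}$ is a non-zero polynomial.

(i) We have $a_kf=L^{(k)}f-\sum_{j>k}\binom jka_jf^{(j-k)}$, and each derivative of $f$ equals $f$ times a rational matrix. By downward induction and the preceding observation, all the $a_k$ are rational.

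(ii) We have $L^{(r-1)}=ra_r\partial+a_{r-1}$ and $(L^t)^{(r-1)}=(-1)^r(ra_r\partial+ra_r'-a_{r-1})$. The entries of $g$ are those of $f$, up to order and sign. So by (2.3), both $ra_rf'+a_{r-1}f$ and $ra_rf'-a_{r-1}f$ equal $f$ times a polynomial matrix. Adding them gives $f'=fM$ with $M$ rational.

The argument of (i) now shows that $L$ is rational. Also $g'=-\tilde Mg$ with $\tilde M=M-(\operatorname{trace}M)I$. By (2.2) and Lemma 2.1 we have $L[M]=L[\tilde M]$, and the coefficient of $\partial^{r-1}$ shows that $M=\tilde M$. $\square$

For the rest of sections 2 and 3 we assume that $W$ is nondegenerate, that (1.4) holds with $M$ rational, and that $M$ has no pole in $I$. Let $\mathcal O=\mathbf C[[z]]$ and $\mathbf K=\mathbf C((z))$. We introduce local data at each point $\zeta$ of the sphere.

- For finite $\zeta\notin\Sigma$, let $z=x-\zeta$, $L_\zeta=L$ and $M_\zeta=M$.
- For $\zeta=\infty$, let $z=1/x$, $L_\infty=z^{-1}Lz$ and $M_\infty=-z^{-2}M(1/z)$.
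- For $\zeta\in\Sigma$, let $z=x-\zeta$, $L_\zeta=L$ and $M_\zeta=z^{-1}\begin{bmatrix}0&1\\0&0\end{bmatrix}$.

In each case we write $L_\zeta$ in terms of $\partial_z=d/dz$, and the map $L\mapsto L_\zeta$ respects transposition. Let $\mathcal F_\zeta$ be the ring of those $T\in\mathbf K[\partial_z]$ such that $T[M_\zeta]$ has all its coefficients in $\mathcal O$. Equivalently, $T[M_\zeta]$ preserves the vectors with entries in $\mathcal O$. If $M_\zeta$ has no pole, then $\mathcal F_\zeta=\mathcal O[\partial_z]$.

Each $T\in\mathbf K[\partial_z]$ of order $r$ can be written as $T=\sum_{k\le k_0}z^{-k}\phi_k(z\partial_z)$, where the $\phi_k$ are polynomials of degree at most $r$. For a constant matrix $R$ and a constant vector $u$ we have

$$T[R/z]\,z^ju=\sum_kz^{j-k}\phi_k(j+R)u.\tag{2.4}$$

**Proposition 2.3.** *An operator $L$ with rational coefficients commutes with $W$ on $J$ if and only if $L_\zeta\in\mathcal F_\zeta$ for every point $\zeta$ of the sphere.*

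**Proof.** By (2.2) and Lemma 2.1, the identity (2.1) holds if and only if $L_\zeta\in\mathcal F_\zeta$ for all $\zeta\notin\Sigma$ and $L$ has no pole on $\Sigma$. It remains to consider the boundary terms at a point $\zeta\in\Sigma$. These are the values of Lagrange's bilinear form for $L$ at $\zeta$ on the pairs $h$, $W(x,\cdot)$.

The jets of the functions $W(x,\cdot)$ at $\zeta$, as $x$ ranges over $J$, span the space of all jets of any given order. Otherwise $\sum_{j\le l}c_j\partial_y^jW(x,\zeta)=0$ for all $x$, with $c_l\ne0$. This has the form $f(x)u(x)=0$, where $u$ is rational with leading polar term $l!\,c_lg(\zeta)(x-\zeta)^{-l-1}$. Since $M$ has no pole at $\zeta$, we have $g(\zeta)\ne0$, and this contradicts nondegeneracy.

So the boundary terms vanish if and only if Lagrange's form is zero at $\zeta$. Equivalently, for each integer $j\ge0$, the distribution $L(z_+^j)$ has no part supported at $z=0$.

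Write $L=\sum z^{-k}\phi_k(z\partial_z)$. The absence of a pole means that $\phi_k(j)=0$ for $0\le j<k$. We have $Lz_+^\lambda=\sum\phi_k(\lambda)z_+^{\lambda-k}$ by analytic continuation in $\lambda$. At $\lambda=j<k$, the distribution $z_+^{\lambda-k}$ has a simple pole whose residue is a non-zero multiple of $\delta^{(k-j-1)}$. Hence the remaining condition is that $\phi_k'(j)=0$ for $0\le j<k$. By (2.4), the two conditions together say that $L\in\mathcal F_\zeta$. $\square$

## 3 Local indices and the existence of commuting operators

In this section we measure how fast the leading coefficient of an operator in $\mathcal F_\zeta$ must vanish, and then we count dimensions.

Fix $\zeta$, and let $V$ be the space of column vectors over $\mathbf K$, on which $T\in\mathbf K[\partial_z]$ acts as $T[M_\zeta]$. A *lattice* is the $\mathcal O$-span of a basis of $V$. For a lattice $\Lambda$, let $\ell_\Lambda(r)$ be the least order of vanishing of the leading coefficient of an operator of order $r$ that preserves $\Lambda$. We write $\ell_\zeta(r)$ for the case of the standard lattice, which corresponds to $\mathcal F_\zeta$.

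**Lemma 3.1.** *The limit $\nu_\zeta=\lim_{r\to\infty}\ell_\Lambda(r)/r$ exists and does not depend on $\Lambda$. Moreover, $\ell_\Lambda(r)\ge r\nu_\zeta$ for all $r$ and $\Lambda$.*

**Proof.** The operator $z^N\partial_z$ preserves $\Lambda$ for large $N$, so $\ell_\Lambda(r)$ is finite. It is non-negative, since a change of basis does not alter the scalar leading coefficient. By composing operators we see that $\ell_\Lambda$ is subadditive, so $\ell_\Lambda(r)/r$ converges to its infimum.

If $z^N\Lambda\subseteq\Lambda'\subseteq z^{-N}\Lambda$ and $T$ preserves $\Lambda$, then $z^NTz^N$ preserves $\Lambda'$. Hence $|\ell_\Lambda-\ell_{\Lambda'}|\le2N$. $\square$

We use the following facts from the formal theory of differential equations [18, Chapter 3]. Each operator in $\mathbf K[\partial_z]$ is a product of first-order factors over a field of Puiseux series. At a regular singularity, $V$ has a basis in which the matrix is $R/z$, where $R$ is constant and no two of its eigenvalues differ by a non-zero integer. In general, $V$ is built from modules $y\,\mathbf C((t))$, where $t^q=z$ and $y$ is a symbol with $y'/y\in\mathbf C((t))$. We measure orders so that $\operatorname{ord}z=1$, and primes here denote $d/dz$.

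**Lemma 3.2.** *(i) Suppose that $\zeta$ is a regular singularity whose local monodromy has minimal polynomial of degree $n_\zeta$. Then $\nu_\zeta=1-1/n_\zeta$. For $\zeta\in\Sigma$ we have $\ell_\zeta(r)=\lceil r/2\rceil$, so $\nu_\zeta=1/2$.*

*(ii) Suppose that $V$ has dimension $n$ and is a direct sum of modules $y\,\mathbf C((t))$ with $t^q=z$. Let $w_1,\dots,w_n$ be the series $y'/y$ and their conjugates over $\mathbf K$, and suppose that $\operatorname{ord}(w_i-w_j)=-\delta<-1$ for all $i\ne j$. Then*

$$\nu_\zeta\ge\frac{(n-1)\delta+1-1/q}{n}.\tag{3.1}$$

**Proof.** (i) We use the lattice for which the matrix is $R/z$. The minimal polynomial $\mu$ of $R$ has degree $n_\zeta$, and its integer translates are pairwise coprime. By (2.4), the operator $\sum z^{-k}\phi_k(z\partial_z)$ preserves the lattice if and only if $\prod_{0\le j<k}\mu(\lambda-j)$ divides $\phi_k(\lambda)$ for each $k>0$.

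A polynomial $\phi_k$ of degree $r$ contributes a multiple of $z^{r-k}$ to the leading coefficient, and such a polynomial is permitted exactly when $kn_\zeta\le r$. So $\ell_\Lambda(r)=r-\lfloor r/n_\zeta\rfloor$. At a point of $\Sigma$ the standard lattice is of this kind, with $n_\zeta=2$.

(ii) Let $\Lambda$ be the sum of the $y\,\mathbf C[[t]]$, and suppose that $T=a_r(\partial_z-\omega_1)\cdots(\partial_z-\omega_r)$ preserves $\Lambda$. Since $T$ has coefficients in $\mathbf K$, the operator $T[w]$ preserves $\mathbf C[[t]]$ for each $w\in\{w_1,\dots,w_n\}$.

Fix $w$, and let $\rho_i=\max\{1,-\operatorname{ord}(w-\omega_i)\}$. The factor $\partial_z+w-\omega_i$ multiplies the leading term $z^\lambda$ of a series by $c_i(\lambda)z^{-\rho_i}$. Here $c_i$ is a non-zero constant if $\rho_i>1$, and is linear in $\lambda$ if $\rho_i=1$. Hence

$$T[w]z^\lambda=\chi(\lambda)z^{\lambda-\kappa}+\text{higher terms},\qquad\kappa=\sum_i\rho_i-\operatorname{ord}a_r,$$

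where $\chi$ is a non-zero polynomial whose degree is the number of $i$ with $\rho_i=1$.

Now $\chi(j/q)=0$ for all integers $0\le j<q\kappa$, so $\kappa\le(\deg\chi)/q$. Thus $\operatorname{ord}a_r\ge\sum_i\rho_i^*$, where $\rho_i^*=\rho_i$ if $\rho_i>1$, and $\rho_i^*=1-1/q$ otherwise. For each $i$, we have $\rho_i\ge\delta$ for all but at most one choice of $w$. Averaging over the $n$ choices of $w$ gives (3.1). $\square$

**Proposition 3.3.** *Let $\Delta(r)=2r+1-\sum_\zeta\ell_\zeta(r)$.*

*(i) If an operator of order $r$ commutes with $W$ on $J$, then $\Delta(r)\ge1$.*

*(ii) The commuting operators of order at most $N$ form a space of dimension at least $\sum_{r=0}^N\Delta(r)$.*

*(iii) If every $\mathcal F_\zeta$ is closed under transposition, then the commuting operators of order at most $N$ with $L=L^t$ form a space of dimension at least $\sum_{0\le 2k\le N}\Delta(2k)$.*

**Proof.** (i) The operator is rational by Proposition 2.2. The leading coefficient of $L_\infty$ is $(-z^2)^ra_r(1/z)$, so the orders of the leading coefficients of the $L_\zeta$ add up to $2r$. Now apply Proposition 2.3.

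(ii) Let $\mathcal R_r$, $\mathcal K_r$ and $\mathcal F_{\zeta,r}$ consist of the operators of order at most $r$ in $\mathbf C(x)[\partial]$, $\mathbf K[\partial_z]$ and $\mathcal F_\zeta$ respectively. The commuting operators of order at most $r$ form the nullspace of

$$\pi_r:\mathcal R_r\to\bigoplus_\zeta\mathcal K_r/\mathcal F_{\zeta,r},\qquad L\mapsto(L_\zeta).$$

Since $\mathcal F_\zeta$ contains $\mathcal O$, the coefficients of $\partial_z^r$ in $\mathcal F_{\zeta,r}$ form the ideal $z^{\ell_\zeta(r)}\mathcal O$. So on passing to the quotient by operators of lower order, $\pi_r$ induces the map

$$\mathbf C(x)\to\bigoplus_\zeta\mathbf K/z^{\ell_\zeta(r)}\mathcal O$$

that takes Laurent expansions, with the factor $(-z^2)^r$ at infinity. By partial fractions, this map has finite-dimensional nullspace and cokernel, and its index is $\Delta(r)$. By the snake lemma, $\pi_N$ has index $\sum_{r\le N}\Delta(r)$, and this is a lower bound for the dimension of its nullspace.

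(iii) A non-zero operator with $L=L^t$ has even order. For even $r$, the map $L\mapsto(L+L^t)/2$ preserves the coefficient of $\partial^r$, and it preserves $\mathcal F_\zeta$. So we can repeat the proof of (ii) with symmetric operators and even $r$. $\square$

**Theorem 3.4.** *Let $\nu=\sum_\zeta\nu_\zeta$. If $\nu<2$, then $W$ commutes on $J$ with a differential operator. If $\nu>2$, then it does not.*

**Proof.** By Lemma 3.1, we have $\Delta(r)\le(2-\nu)r+1$ and $\Delta(r)/r\to2-\nu$. The commuting operators of order zero are the constants. Both statements now follow from Proposition 3.3. $\square$

Suppose that all the singularities are regular. List the degrees $n_\zeta\ge2$, with an entry $2$ for each endpoint. Then $\nu<2$ when the list has at most two entries, or is $(2,2,k)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. We have $\nu=2$ for $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. For every other list there is no commuting operator.

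The next result concerns the higher Airy kernels of [15]. For even $n$, let

$$\mathrm{Ai}_n(x)=\frac1{2\pi}\int_{-\infty}^\infty e^{i(x\xi+\xi^{n+1}/(n+1))}\,d\xi.$$

**Corollary 3.5.** *For even $n\ge4$ and real $s$, the kernel*

$$W(x,y)=\int_0^\infty\mathrm{Ai}_n(x+u)\,\mathrm{Ai}_n(u+y)\,du$$

*commutes on $(s,\infty)$ with no differential operator.*

**Proof.** The function $\phi=\mathrm{Ai}_n$ is entire, decays rapidly at $+\infty$, and satisfies $\phi^{(n)}=\varepsilon x\phi$ with $\varepsilon=(-1)^{n/2+1}$. Integration by parts gives (1.2) and (1.4), where $M$ is polynomial and

$$f_j=\phi^{(j)},\qquad g_j=\varepsilon(-1)^j\phi^{(n-1-j)}\qquad(0\le j<n).$$

At infinity, $V$ is an irreducible module $y\,\mathbf C((t))$ with $q=n$ and $\delta=2+1/n$. So $\phi$ satisfies no equation of lower order over $\mathbf C(x)$.

Suppose that the $f_j$ satisfied a relation with algebraic coefficients, one of which we may take to be $1$. Since the $f_j$ are entire, the conjugate relations would follow by analytic continuation, and their sum would be a non-trivial relation over $\mathbf C(x)$. Hence $W$ is nondegenerate. By Lemma 3.2, $\nu\ge2-2/n^2+1/2>2$. $\square$

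These kernels are squares of Hankel operators, and $\mathrm{Ai}_n(x+u)$ is bispectral. So neither property suffices for commutation; compare the conjecture recalled in [6].

## 4 Tracy–Widom operators and Painlevé systems

In this section we settle the critical case $\nu=2$ for the kernels (1.1). We take $M$ to be a $2\times2$ matrix of trace zero, so that $M^2=-(\det M)I$. For any scalar $p$ we then have

$$(\partial p\partial+p\det M)[M]=\partial p\partial+2pM\partial+(pM)'.\tag{4.1}$$

We fix a pole $\zeta$, and let $\Lambda=\mathcal O^2$. The form $\langle u,v\rangle=\operatorname{Res}\,\det[u,v]\,dz$ on $V$ satisfies

$$\langle Tu,v\rangle=\langle u,T^tv\rangle,\qquad\Lambda^\perp=\Lambda.\tag{4.2}$$

Hence $\mathcal F_\zeta$ is closed under transposition. The same applies at all other points, including those of $\Sigma$.

By the formal theory, $V$ is of one of three types.

- *Split:* $V$ is a direct sum of two modules of dimension one.
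- *Logarithmic:* $V=z^\alpha(\mathbf K+\mathbf K\log z)$, with $\alpha\in\{0,1/2\}$.
- *Ramified:* $V=y\,\mathbf C((t))$, with $t^2=z$.

In the ramified case, let $u\in V$ be non-zero. Let $w_+=u'/u$, let $w_-$ be its conjugate under $t\mapsto-t$, and let $\gamma=(w_+-w_-)'/(w_+-w_-)$. Then $\operatorname{ord}(w_+-w_-)=\frac12-d_\zeta$. We put

$$Q_u=z^{d_\zeta}(\partial_z-w_--\gamma)(\partial_z-w_+).$$

This operator annihilates $u$ and its conjugate, so it has coefficients in $\mathbf K$. It satisfies

$$Q_u(uh)=u\,z^{d_\zeta}\bigl(h''+(w_+-w_--\gamma)h'\bigr).$$

Let $\Gamma_j=y\,t^j\mathbf C[[t]]$. Since $d_\zeta\ge2$, the last formula shows that

$$Q_uu=0,\qquad Q_u\Gamma_j\subseteq\Gamma_{j-1}\quad(j\in\mathbf Z).\tag{4.3}$$

In particular, $Q_u$ preserves $\Gamma_j$ when $u=yt^j$, since $\Gamma_j=\mathbf Cu+\Gamma_{j+1}$.

**Lemma 4.1.** *We have $\nu_\zeta=d_\zeta/2$.*

**Proof.** For regular singularities this is Lemma 3.2(i). For irregular singularities, Lemma 3.2(ii) applies with $(q,\delta)=(1,d_\zeta)$ in the split case and $(q,\delta)=(2,d_\zeta-\frac12)$ in the ramified case. Either way $\nu_\zeta\ge d_\zeta/2$.

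For the reverse inequality we need an operator of order two, with leading coefficient $z^{d_\zeta}$, that preserves some lattice. In the split case we apply (4.1) with $p=z^{d_\zeta}$ to the diagonal form of the matrix. In the ramified case we use $Q_y$. $\square$

**Lemma 4.2.** *(i) If $\zeta$ is not saturated, then $\ell_\zeta(r)>r\nu_\zeta$ for all $r\ge1$.*

*(ii) If $\zeta$ is saturated, then $\ell_\zeta(r)=r\nu_\zeta$ for all sufficiently large even $r$.*

**Proof.** The Laurent solutions of $X'=XM_\zeta-M_\zeta X$ are the $\mathbf K$-linear maps of $V$ that commute with the action of $\mathbf K[\partial_z]$. Thus $\zeta$ is saturated when all such maps preserve $\Lambda$.

(i) Let $X=z^{-N}X_0$ be such a map, with $N\ge1$ and $X_0$ a power series with $X_0(0)\ne0$. Its trace and determinant are constant, so we may suppose that the trace is zero and $X^2=cI$. Then $X_0(0)$ is nilpotent, and $\Lambda$ has a basis $e_1=X_0e_2$, $e_2$. We have $Xe_2=z^{-N}e_1$ and $Xe_1=cz^Ne_2$. Therefore

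$$\Lambda_1:=\Lambda+X\Lambda=\mathcal Oz^{-N}e_1+\mathcal Oe_2,\qquad \{v\in\Lambda:Xv\in\Lambda\}=z^N\Lambda_1.$$

Let $T\in\mathcal F_\zeta$ have order $r\ge1$ and leading coefficient $a_r$. Since $T$ commutes with $X$, it preserves both $\Lambda_1$ and $z^N\Lambda_1$. Let $\chi$ be the characteristic polynomial of $T$ on the quotient, which has dimension $2N$. Then $z^{-N}\chi(T)$ has order $2Nr$ and preserves $\Lambda_1$. By Lemma 3.1,

$$2N\operatorname{ord}a_r-N\ge2Nr\nu_\zeta,$$

which proves (i).

(ii) In view of Lemma 3.1, it is enough to construct operators that attain the bound.

*Split case.* The projections onto the two summands preserve $\Lambda$. So $\Lambda$ has a basis in which the matrix is diagonal, and its entries have at most simple poles at a regular singularity, and poles of order $d_\zeta$ otherwise. When $d_\zeta=0$, the summands are isomorphic and $\Lambda$ is invariant under a full matrix algebra. We can then arrange that the matrix is scalar, and it has no pole because its trace has none.

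A change of basis of $\Lambda$ does not alter the order of the pole, so $m_\zeta\le d_\zeta$ in all these cases. The powers of $\partial_z z^{d_\zeta}\partial_z+z^{d_\zeta}\det M_\zeta$ attain the bound by (4.1).

*Logarithmic case.* For $\sigma\in\alpha+\mathbf Z$, let $\Gamma_\sigma=z^\sigma(\mathcal O+\mathcal O\log z)$. The determinant of $u_1+u_2\log z$ and $v_1+v_2\log z$ is a constant multiple of $u_1v_2-u_2v_1$, so $\Gamma_\sigma^\perp=\Gamma_{-\sigma}$. Choose $\sigma>0$ so large that $\Gamma_\sigma\subseteq\Lambda$. By (4.2), $\dim\Lambda/\Gamma_\sigma$ is half of $\dim\Gamma_{-\sigma}/\Gamma_\sigma$, so it equals $2\sigma$.

The map $X(u_1+u_2\log z)=u_2$ preserves $\Lambda$, since $\zeta$ is saturated. Now $\Gamma_\sigma$ is a free module over the self-injective algebra $\mathbf C[X]/(X^2)$, so it has an $X$-invariant complement $F$ in $\Lambda$.

Choose a non-zero $u\in F$ with $Xu=0$. Then $z\partial_z-zu'/u$ has coefficients in $\mathcal O$ and preserves $\Gamma_\sigma$. It maps $F$ onto an $X$-invariant space of dimension one less. By repeating this step we obtain an operator $Q$ of order $2\sigma$, with leading coefficient $z^{2\sigma}$, that annihilates $F$ and preserves $\Gamma_\sigma$. Thus $Q\Lambda\subseteq\Gamma_\sigma$, and by (4.2), $Q^t\Gamma_{-\sigma}\subseteq\Lambda$.

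The operator $T_0=z^\sigma\partial_zz\partial_zz^{-\sigma}$ preserves $\Gamma_\sigma$. So for each $k\ge0$, the operator $Q^tz^{-2\sigma}T_0^kQ$ preserves $\Lambda$. It has order $4\sigma+2k$ and leading coefficient $\pm z^{2\sigma+k}$, as required.

*Ramified case.* Multiplication by $t$ has trace zero over $\mathbf K$, so $\langle tu,v\rangle=-\langle u,tv\rangle$. Hence each $\Gamma_j^\perp$ is again one of the lattices $\Gamma_i$. Choose $\Gamma_j\subseteq\Lambda$, and let $N=\dim\Lambda/\Gamma_j$. By (4.2), $\Gamma_j^\perp=\Gamma_{j-2N}$, and so $\Gamma=\Gamma_{j-N}$ satisfies $\Gamma^\perp=\Gamma$.

Take a basis of a complement of $\Gamma_j$ in $\Lambda$. By (4.3), we can annihilate its elements successively by a product $Q$ of $N$ operators of the form $Q_u$, and then $Q\Lambda\subseteq\Gamma$. By (4.2), $Q^t\Gamma\subseteq\Lambda$. Let $T_0$ be an operator $Q_u$ that preserves $\Gamma$. Then $Q^tT_0^kQ$ preserves $\Lambda$, and it has order $2(2N+k)$ and leading coefficient $z^{(2N+k)d_\zeta}$. $\square$

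A ramified pole is always saturated, since the only maps $X$ are then the constant scalars. If $m_\zeta=d_\zeta$, then $\ell_\zeta(2)\le d_\zeta$ by (4.1), so $\zeta$ is saturated by Lemma 4.2(i).

**Theorem 4.3.** *Let $W$ be the kernel (1.1), with $A/B$ transcendental.*

*(i) If $W$ commutes on $J$ with a differential operator, then (1.4) holds with $M$ rational and of trace zero.*

*Suppose now that (1.4) holds for such an $M$, and that $M$ has no pole in $I$.*

*(ii) The kernel $W$ commutes on $J$ with a differential operator if and only if either $d+b\le3$, or $d+b=4$ and every pole of $M\,dx$ is saturated.*

*(iii) There is such an operator of order at most two if and only if $m+b\le4$, and then (1.6) is one.*

**Proof.** (i) This is Proposition 2.2(ii).

(ii) By Lemmas 3.2 and 4.1, $\nu=(d+b)/2$. So Theorem 3.4 deals with every case except $d+b=4$.

Suppose that $d+b=4$. If some pole is not saturated, then Lemmas 3.1 and 4.2(i) give $\Delta(r)<1$ for all $r\ge1$. By Proposition 3.3(i) there is no commuting operator. If every pole is saturated, then Lemmas 3.2(i) and 4.2(ii) give $\Delta(r)=1$ for all large even $r$. By Proposition 3.3(iii), the space of commuting operators is infinite-dimensional.

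(iii) Let $T\in\mathcal F_\zeta$ have order $r\ge1$. The coefficient of $\partial_z^{r-1}$ in $T[M_\zeta]$ is $ra_rM_\zeta+a_{r-1}I$, and its trace-free part is $ra_rM_\zeta$. Hence $\ell_\zeta(r)\ge m_\zeta$ at each pole, and $\ell_\zeta(r)\ge1$ at each endpoint. By Proposition 3.3(i), a commuting operator of order $r$ requires $m+b\le2r$.

Conversely, suppose that $m+b\le4$. Then there is a non-zero polynomial $p$ as in (1.6), and $pM$ is a polynomial of degree at most two. By (4.1),

$$L[M]=\bigl(\partial p\partial+\tfrac16p''\bigr)+\bigl(2pM\partial+(pM)'\bigr)$$

has polynomial coefficients. Each bracket preserves $x^{-1}\mathbf C[[x^{-1}]]$. Indeed, the only terms that raise the degree come from $\partial x^4\partial+2x^2$, $\partial x^3\partial+x$ and $2x^2\partial+2x$; the first annihilates $x^{-1}$ and $x^{-2}$, and the others annihilate $x^{-1}$. So (2.1) holds by (2.2) and Lemma 2.1. The boundary terms vanish because $p=0$ on $\Sigma$. $\square$

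If $M$ has poles in $I$, the same proofs show that the conditions in (ii) and (iii) remain necessary, provided that $b$ counts only the endpoints that are not poles.

**Corollary 4.4.** *(i) Under the hypotheses of Theorem 4.3(ii), commutation requires $b\le2$. In particular, the sine kernel commutes with no differential operator on a union of two or more bounded intervals with disjoint closures.*

*(ii) For $k\ge1$, the kernel of Claeys, Its and Krasovsky [7] for an edge at which the density vanishes to order $2k+\frac12$ commutes with no differential operator on any interval.*

*(iii) For every polynomial $P$, the kernel*

$$\frac{\mathrm{Ai}(x)\mathrm{Ai}'(y)-\mathrm{Ai}'(x)\mathrm{Ai}(y)}{x-y}+\mathrm{Ai}(x)\,\frac{P(x)-P(y)}{x-y}\,\mathrm{Ai}(y)$$

*commutes on each half-line $(s,\infty)$ with a differential operator.*

**Proof.** (i) If $d\le1$, then all the singularities are regular, and at most one has non-scalar monodromy. The product of the monodromy matrices is the identity, so all of them are scalar, and $A/B$ is rational. Hence $d\ge2$.

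(ii) Here $A$ and $B$ are entire and $M$ is polynomial, with a ramified singularity at infinity for which $\rho=2k+\frac32$. The system is irreducible, so $A/B$ is meromorphic and not rational, hence transcendental. We have $d=2k+3\ge5$.

(iii) Take $A=\mathrm{Ai}$ and $B=\mathrm{Ai}'-P\,\mathrm{Ai}$. The only pole is at infinity, and it is ramified with $d=3$. $\square$

In the positive direction, Theorem 4.3(iii) applies with $b=0$ to every system with $m=4$, whatever its monodromy data. This includes the Painlevé XXXIV kernel of [14] and the kernel in the next section.

## 5 The Airy Sonine space and the quartic oscillator

In this section we show that for the critical bulk the commuting operator determines the kernel. Fix $s\in\mathbf R$, and let $\theta(x)=\frac43x^3+sx$. Let $H^2_\pm$ be the Hardy spaces of the upper and lower half-planes. We introduce

$$\mathcal S=e^{-i\theta}H^2_+\cap e^{i\theta}H^2_-\subseteq L^2(\mathbf R).\tag{5.1}$$

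We recall the definition of the Painlevé II kernel from [8]. The rays $\arg x=\pm\pi/6$ and $\arg x=\pm5\pi/6$, oriented from left to right, divide the plane into four sectors. For each real $s$ there is a matrix function $\Psi$, holomorphic in these sectors and with determinant one, such that $\Psi e^{i\theta\sigma_3}=I+O(1/x)$ uniformly at infinity, where $\sigma_3=\operatorname{diag}(1,-1)$, and

$$\Psi_+=\Psi_-\begin{bmatrix}1&0\\1&1\end{bmatrix}\ \text{on the upper rays},\qquad\Psi_+=\Psi_-\begin{bmatrix}1&-1\\0&1\end{bmatrix}\ \text{on the lower rays}.$$

This is the Riemann–Hilbert problem for the Hastings–McLeod solution of Painlevé II. The restrictions of $\Psi$ to the two sectors that meet the real axis continue to the same entire matrix function, which we write as $[U_-,U_+]$. Let $\Phi=U_-+U_+$. Then the kernel is

$$K_s(x,y)=\frac{\det[\Phi(y),\Phi(x)]}{2\pi i(x-y)}.\tag{5.2}$$

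The Lax matrix for $\Phi$ is a quadratic polynomial in $x$ with trace zero, and its determinant is $\theta'^2$ plus a constant. So (1.6), with $p=1$, gives the commuting operator $\partial^2+\theta'^2$.

**Proposition 5.1.** *The elements of $\mathcal S$ are entire functions, and $K_s$ is the reproducing kernel of $\mathcal S$.*

**Proof.** In the upper sector $\Psi=[\Phi,U_+]$, and in the lower sector $\Psi=[U_-,\Phi]$. Also $e^{\pm2i\theta}$ is bounded on the parts of the other two sectors where $\pm\Im x\ge0$. Hence $e^{\mp i\theta}U_\pm$ and $e^{\pm i\theta}\Phi$ are bounded for $\pm\Im x\ge0$. It follows that $K_s(\cdot,y)\in\mathcal S$.

For $h\in\mathcal S$, the entries of $hU_\pm$ lie in $H^2_\pm$. So for $\Im y>0$, Cauchy's formula gives

$$\int_{-\infty}^\infty h(x)K_s(x,y)\,dx=h(y)\det[\Phi(y),U_+(y)]=h(y).$$

The left side is an entire function of $y$, so $h$ is entire and the identity holds for real $y$. Finally, $\mathcal S$ is closed under complex conjugation, so its reproducing kernel is real on $\mathbf R^2$. $\square$

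We now specify a self-adjoint realization of

$$H=-\frac{d^2}{dx^2}-(4x^2+s)^2.$$

For each $\lambda$, every solution of $Hy=\lambda y$ has the form

$$y(x)=x^{-1}\bigl(c_+e^{i\theta(x)}+c_-e^{-i\theta(x)}\bigr)+O(x^{-2})\tag{5.3}$$

at each end of the real line. Thus both ends are in the limit circle case. For any function in the maximal domain, we define $c_\pm$ at each end by the limits of its Wronskians with $x^{-1}e^{\mp i\theta}$. We impose the two conditions

$$c_+(+\infty)=c_+(-\infty),\qquad c_-(+\infty)=c_-(-\infty).\tag{5.4}$$

The Wronskian of $x^{-1}e^{i\theta}$ and $x^{-1}e^{-i\theta}$ tends to $-8i$ at both ends, so the boundary form vanishes under (5.4). Therefore (5.4) defines a self-adjoint operator $H$ with compact resolvent; see [26].

Let $\mu_0<\mu_1<\cdots$ be the eigenvalues of $-d^2/d\eta^2+(4\eta^2-s)^2$ on $L^2(\mathbf R)$. Let $\psi_k$ be the corresponding eigenfunctions, which are entire and are even or odd. Put $\lambda_*=-\min\{s,0\}^2$. The minimum of the potential is $-\lambda_*$, so $-\mu_k<\lambda_*$ for all $k$.

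**Theorem 5.2.** *(i) The eigenvalues of $H$ below $\lambda_*$ are the numbers $-\mu_k$. They are simple, with eigenfunctions $\psi_k(ix)$. Every other eigenvalue of $H$ is double.*

*(ii) The Painlevé II kernel $K_s$ is the kernel of the spectral projection $\mathbf I_{(-\infty,\lambda_*)}(H)$.*

*(iii) The functions $\psi_k(ix)$ form an orthogonal basis of $\mathcal S$, and (1.7) holds.*

**Proof.** Fix a real $\lambda$. By Sibuya's theorem [20, Theorem 6.1], the equation $Hy=\lambda y$ has entire solutions $y_0,y_1,y_2$ such that

$$y_j(x)=x^{-1}e^{(-1)^ji\theta(x)}\bigl(1+O(1/x)\bigr)\qquad\bigl((j-1)\pi/3<\arg x<(j+2)\pi/3\bigr).$$

There are full asymptotic expansions, which are uniform on closed subsectors and may be differentiated. Write $y^*(x)=\overline{y(\bar x)}$. The Wronskians of the pairs $(y_0,y_1)$, $(y_2,y_1)$, $(y_0,y_0^*)$ and $(y_2,y_2^*)$ all equal $-8i$. Hence there are constants $C$, $\beta_0$ and $\beta_2$ such that

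$$y_2-y_0=Cy_1,\qquad y_1=y_0^*+\beta_0y_0=y_2^*+\beta_2y_2.\tag{5.5}$$

The second pair of identities shows that $e^{i\theta}y_1=O(1/x)$ throughout the closed upper half-plane. So $y_1\in e^{-i\theta}H^2_+$ and $y_1^*\in e^{i\theta}H^2_-$. The same identities show that $y_1$ satisfies the second condition in (5.4), and that $y_1^*$ satisfies the first.

The function $u(\eta)=y_1(i\eta)$ solves $-u''+(4\eta^2-s)^2u=-\lambda u$, and it decays as $\eta\to+\infty$. Likewise $y_1^*(i\eta)$ decays as $\eta\to-\infty$. Hence $y_1$ and $y_1^*$ are proportional if and only if $\lambda=-\mu_k$ for some $k$, and then both are multiples of $\psi_k(ix)$. It follows that $\psi_k(ix)$ lies in $\mathcal S$ and is an eigenfunction of $H$.

Now let $y$ be any eigenfunction of $H$, with eigenvalue $\lambda$. By (5.4),

$$y=c_+y_0+c_-y_0^*=c_+y_2+c_-y_2^*,$$

and so by (5.5),

$$c_+Cy_1+c_-\overline Cy_1^*=0.\tag{5.6}$$

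Suppose first that $C\ne0$. Then $y_1$ and $y_1^*$ are proportional, and (5.6) fixes the ratio of $c_+$ to $c_-$. So $\lambda=-\mu_k$ for some $k$, and the eigenspace is spanned by $\psi_k(ix)$.

Suppose next that $C=0$. Then $y_0=y_2$, and both $y_0$ and $y_0^*$ are eigenfunctions. The function $G=e^{-i\theta}y_0$ has an asymptotic expansion $x^{-1}+O(x^{-2})$ in a sector that contains the closed upper half-plane. Hence $y_0\in e^{i\theta}H^2_+$ and $y_0^*\in e^{-i\theta}H^2_-$. By (5.1), the eigenspace is orthogonal to $\mathcal S$.

We claim that $\lambda\ge\lambda_*$ in this case. Let $D=-i\,d/dx$ and $F=xG-1$. Then $F$, $G$ and their derivatives lie in $H^2_+$, and the equation for $y_0$ becomes

$$D^2G+2sDG+8xDF=\lambda G.$$

We take the inner product with $G$ in $L^2(\mathbf R)$, and use $xG=1+F$ and $\int DF\,dx=0$. This gives

$$\lambda\|G\|^2=\langle(D^2+2sD)G,G\rangle+8\langle DF,F\rangle.$$

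On $H^2_+$, the Fourier transform turns $D$ into multiplication by $\tau\ge0$. Hence $\lambda\ge\min_{\tau\ge0}(\tau^2+2s\tau)=\lambda_*$, as claimed. This proves (i).

The eigenfunctions of $H$ span $L^2(\mathbf R)$. Those with eigenvalue below $\lambda_*$ lie in $\mathcal S$, and all the others lie in $\mathcal S^\perp$. So $\mathcal S$ is the range of $\mathbf I_{(-\infty,\lambda_*)}(H)$. Proposition 5.1 now gives (ii). The expansion of a reproducing kernel in an orthogonal basis gives (iii). $\square$

Thus the determinantal process of the critical bulk is the Fermi sea of the inverted quartic potential, filled to the level $\lambda_*$.

Finally, we identify $\mathcal S$ as a Sonine space. The Airy transform $\mathcal Ah(x)=\int\mathrm{Ai}(x+y)h(y)\,dy$ is a unitary involution on $L^2(\mathbf R)$. The Airy kernel gives the projection $W_{\mathrm{Ai}}$ onto $\mathcal AL^2(0,\infty)$; see [2, section 5].

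**Corollary 5.3.** *The space of $h\in L^2(\mathbf R)$ such that $h=0$ on $(s,\infty)$ and $\mathcal Ah=0$ on $(0,\infty)$ is carried onto $\mathcal S$ by the Fourier transform, followed by a dilation and multiplication by a unimodular function. In particular, $(W_{\mathrm{Ai}}L^2)^\perp\cap L^2(-\infty,s)$ is infinite-dimensional.*

**Proof.** Let $\hat h(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}h(x)\,dx$. The Fourier transform carries $L^2(-\infty,s)$ onto $e^{-is\xi}H^2_+$, and $W_{\mathrm{Ai}}L^2$ onto $e^{i\xi^3/3}H^2_+$. So it carries the given space onto

$$e^{-is\xi}H^2_+\cap e^{i\xi^3/3}H^2_-.$$

With $\xi=2x$ we have $\xi^3/3+s\xi=2\theta(x)$, so this space is $e^{i\theta(x)-2isx}\mathcal S$. $\square$

It was suggested in [2, section 5] that $W_{\mathrm{Ai}}L^2$ and $L^2(0,\infty)$ are in general position. Corollary 5.3 shows that they are not: the intersection of their orthogonal complements is, up to the transformation above, the space of the critical bulk.
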